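\documentclass[runningheads]{llncs}
\usepackage{latexsym,amssymb,amsmath}
\renewenvironment{proof}[1][]{\par\noindent{\bf Proof#1:}\ }{\hfill$\Box$\medskip}

\title{Approximating uniquely restricted matchings\\ by first and last neighbors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Approximating uniquely restricted matchings}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
A matching is {\it uniquely restricted} if it is the only perfect matching of the subgraph induced by the vertices that it covers. Baste, Rautenbach, and Sau showed that a largest such matching in a subcubic bipartite graph can be approximated within a ratio of $9/5$. Their proof is a long analysis of the configurations around $4$-cycles. We give a short proof that avoids this analysis: one greedy order of a partite set defines two uniquely restricted matchings, and the larger of them is large enough. By a separate short argument, we obtain the ratio $(\Delta+1)/2$ for all graphs of maximum degree $\Delta$, which confirms a conjecture of the same authors.
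\end{abstract}

\section{Introduction}\label{sec:intro}

Uniquely restricted matchings were introduced by Golumbic, Hirst, and Lewenstein~\cite{ghl}, who were motivated by lower bounds on the rank of a matrix with a given pattern of zeros. Finding a largest one is hard even in bipartite graphs of small degree. This note concerns the approximation of that problem.

We first fix some notation. All graphs are finite and simple. A graph $G$ has order $n(G)$, and it is {\it subcubic} if its maximum degree is at most $3$. We write $N(u)$ for the neighborhood of a vertex $u$, and $N(X)$ for $\bigcup_{u\in X}N(u)$. Distinct vertices $u$ and $v$ are {\it twins} if $N(u)=N(v)$. If $M$ is a matching, then $V(M)$ is the set of vertices that it covers, and $M$ is {\it uniquely restricted} if $G[V(M)]$ has no other perfect matching. Equivalently, $G$ has no {\it $M$-alternating cycle}, that is, no cycle whose edges lie alternately in and outside of $M$. The largest size of a uniquely restricted matching in $G$ is denoted by $\nu_{ur}(G)$.

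\medskip

\noindent Computing $\nu_{ur}(G)$ is \texttt{NP}-hard for bipartite graphs~\cite{ghl}. Mishra~\cite{mi} proved that the problem is \texttt{APX}-complete for subcubic bipartite graphs, and obtained the ratio $2$ for cubic bipartite graphs. The main algorithmic result of Baste, Rautenbach, and Sau~\cite{brs} (see also the journal version~\cite{brs2}) is the ratio $9/5$ for all subcubic bipartite graphs. We are not aware of a later simplification or improvement. The proof in~\cite{brs} eliminates six special subgraphs, and then grows a single matching while maintaining eight invariants. This involves some thirty configurations around $4$-cycles, and, for cubic graphs, a recognition algorithm from~\cite{prs}. For $C_4$-free bipartite graphs of maximum degree at most $\Delta$, where $\Delta\geq 3$, the same authors find a uniquely restricted matching of size at least $\alpha_\Delta\nu_{ur}(G)$, where
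$$\alpha_\Delta=\frac{(\Delta-1)^2+(\Delta-2)}{(\Delta-1)^3+(\Delta-2)},$$
and they conjecture that $4$-cycles need not be excluded. Lower bounds on $\nu_{ur}(G)$ in terms of order, size, and maximum degree were later given by F\"urst and Rautenbach~\cite{fr1,fr2}, with better bounds for graphs of girth at least $5$.

\medskip

\noindent In Section~\ref{sec:subcubic} we give a short, self-contained proof of the $9/5$-approximation. From~\cite{brs} we keep the removal of twins and of vertices of degree $1$, as well as the idea of growing a subset of one partite set by the neighborhood of a vertex that has few neighbors outside of it. What is new is that we read the resulting order in both directions. This gives two matchings, and we bound a weighted sum of their sizes. A step that is bad for one matching is either good for the other, or it meets only one new vertex of the opposite partite set. As a consequence, neither $4$-cycles nor cubic graphs need a separate treatment.

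Section~\ref{sec:general}, which is not needed for this proof, settles the above conjecture. Section~\ref{sec:conclusions} lists two open questions.

\section{A $9/5$-approximation from one vertex order}\label{sec:subcubic}

Our goal is the following result, in which $G$ is allowed to be disconnected.

\begin{theorem}[Baste, Rautenbach, and Sau~\cite{brs}]\label{thm:main}
There is a polynomial-time algorithm that, given a subcubic bipartite graph $G$, returns a uniquely restricted matching in $G$ with at least $\frac{5}{9}\nu_{ur}(G)$ edges.
\end{theorem}

Let $G$ be a bipartite graph with partite sets $A$ and $B$, and let $A$ be linearly ordered. Call a vertex of $A$ {\it first} if it is the smallest neighbor of some vertex of $B$, and {\it last} if it is the largest neighbor of some vertex of $B$. A vertex may be both. Let $f$ and $\ell$ be the numbers of first and of last vertices.

The next lemma is a form of the well-known connection between uniquely restricted matchings and triangular submatrices (cf.~\cite{ghl}). In the language of Bre\v{s}ar, Henning, and Rall~\cite{bhr}, the first vertices form a legal sequence.

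\begin{lemma}\label{lem:two}
Given the order of $A$, uniquely restricted matchings of sizes $f$ and $\ell$ can be constructed in polynomial time.
\end{lemma}
\begin{proof}
Join every last vertex $a$ to one vertex of $B$ whose largest neighbor is $a$. This gives a matching $M$ of size $\ell$. Suppose that there is an $M$-alternating cycle, and let $a$ be the smallest vertex of $A$ on it. The partner of $a$ in $M$ has a second neighbor on the cycle, and this neighbor is smaller than $a$, a contradiction. Reversing the order gives a matching of size $f$.
\end{proof}

The core of the proof is the choice of the order.

\begin{lemma}\label{lem:order}
Let $G$ be a connected subcubic bipartite graph with partite sets $A$ and $B$, with minimum degree at least $2$, and without twins. In polynomial time, one can order $A$ so that
$$4|A|+|B|-4\leq 6\ell+3f.$$
\end{lemma}
\begin{proof}
We list the vertices of $A$ in increasing order, appending a {\it block} of at most three vertices at a time. Suppose that the block $Y$ is appended to the set $X$ of vertices listed so far. Let $f_Y$ and $\ell_Y$ be the numbers of vertices of $Y$ that are first and last in the final order, and let $r_Y=|N(Y)\setminus N(X)|$. Every vertex of $N(Y)\setminus N(X)$ has its smallest neighbor in $Y$. Since $G$ is subcubic, this gives
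\begin{equation}\label{eq:trivial}
r_Y\leq 3f_Y.
\end{equation}
We will make sure that every block except the initial one satisfies
\begin{equation}\label{eq:block}
4|Y|+r_Y\leq 6\ell_Y+3f_Y.
\end{equation}
The initial block is an arbitrary single vertex, and, by (\ref{eq:trivial}), it violates (\ref{eq:block}) by at most $4$. The numbers $|Y|$ add up to $|A|$ and the numbers $r_Y$ add up to $|B|$, so the lemma follows by summing over all blocks.

It remains to choose the next block when $\emptyset\neq X\neq A$. We use the first of the following cases that applies.

\paragraph{{\bf Case 1:}} some vertex of $B$ has exactly one neighbor $u$ outside of $X$.\smallskip

\noindent Append $u$. It is last, so $4|Y|\leq 6\ell_Y$, and (\ref{eq:block}) follows from (\ref{eq:trivial}).

\medskip

\noindent If Case~1 does not apply, then every vertex of $N(X)$ has either no or exactly two neighbors outside of $X$. As $G$ is connected, we can fix a vertex $b\in N(X)$ that has two such neighbors, say $u$ and $v$.

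\paragraph{{\bf Case 2:}} some vertex of $B$ has exactly one neighbor $w$ outside of $X\cup\{u,v\}$.\smallskip

\noindent Append $u,v,w$ in this order. Both $v$ and $w$ are last, so $4|Y|=12\leq 6\ell_Y$, and again (\ref{eq:block}) follows from (\ref{eq:trivial}).

\paragraph{{\bf Case 3:}} neither of the previous cases applies.\smallskip

\noindent A vertex of $N(X)$ that is adjacent to only one of $u$ and $v$ would have exactly one neighbor outside of $X\cup\{u,v\}$, which is Case~2. Hence $u$ and $v$ have the same neighbors in $N(X)$. Since they are not twins, we may name them so that $v$ has a neighbor outside of $N(X)\cup N(u)$. Append $u,v$ in this order. Then $v$ is first because of that neighbor, and $v$ is last because of $b$.

If $u$ has a neighbor outside of $N(X)$, then $u$ is first as well. Moreover, $r_Y\leq 4$, because both $u$ and $v$ are adjacent to $b\in N(X)$. Thus,
$$4|Y|+r_Y\leq 12\leq 6\ell_Y+3f_Y.$$
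Otherwise, all neighbors of $u$ lie in $N(X)$. There are at least two of them, and they are also neighbors of $v$, so $r_Y\leq 1$. Thus,
$$4|Y|+r_Y\leq 9\leq 6\ell_Y+3f_Y.$$

This proves (\ref{eq:block}) in all cases. Each block is found by a constant number of scans of $B$, so the running time is polynomial.
\end{proof}

To deduce the theorem, we reduce the input to graphs as in Lemma~\ref{lem:order}.

\medskip

\begin{proof}[ of Theorem~\ref{thm:main}]
The algorithm is recursive, and we argue by induction on $n(G)$. If $G$ has no edge, we return the empty matching. Otherwise, we apply the first possible of the following reductions. Note that a uniquely restricted matching in an induced subgraph of $G$ is also uniquely restricted in $G$.

\paragraph{Reduction (1).} If $G$ is disconnected, we return the union of the solutions for its components. This preserves the ratio, because $\nu_{ur}$ is additive over components.

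\paragraph{Reduction (2).} If $N(u)=\{v\}$ for some vertex $u$, we add $uv$ to the solution for $G-\{u,v\}$. The result is uniquely restricted, because $u$ lies on no cycle. A matching has at most one edge that meets $\{u,v\}$, so $\nu_{ur}(G)\leq\nu_{ur}(G-\{u,v\})+1$, and the ratio is preserved.

\paragraph{Reduction (3).} If $u$ and $v$ are twins, we return the solution for $G-v$. No uniquely restricted matching covers both $u$ and $v$, since the two edges covering them would lie on an alternating $4$-cycle. By the symmetry between $u$ and $v$, it follows that $\nu_{ur}(G-v)=\nu_{ur}(G)$.

\medskip

\noindent If no reduction applies, then $G$ satisfies the hypotheses of Lemma~\ref{lem:order}. We order $A$ as in that lemma, and return the larger of the two matchings from Lemma~\ref{lem:two}.

Clearly, $\nu_{ur}(G)\leq |B|$. We also have $\nu_{ur}(G)\leq |A|-1$. Indeed, if a matching $M$ covers $A$, direct its edges from $A$ to $B$ and all other edges from $B$ to $A$. As the minimum degree is at least $2$, every vertex has an outgoing edge. Hence there is a directed cycle, and it is $M$-alternating. Altogether,
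$$9\max\{\ell,f\}\geq 6\ell+3f\geq 4(|A|-1)+|B|\geq 5\nu_{ur}(G).$$
Every call recurses only on pairwise disjoint subgraphs of smaller order, so the total running time is polynomial.
\end{proof}

\section{An approximation algorithm for arbitrary maximum degree}\label{sec:general}

For larger degrees, a local search suffices, and it does not require the graph to be bipartite. The bound in the next lemma is attained by $K_{\Delta+1}$. F\"urst and Rautenbach~\cite{fr1} observed the same bound under the assumption of girth at least $5$ in place of the absence of twins.

\begin{lemma}\label{lem:local}
Let $G$ be a graph of maximum degree at most $\Delta$ without isolated vertices and without twins. In polynomial time, one can construct a uniquely restricted matching in $G$ with at least $n(G)/(\Delta+1)$ edges.
\end{lemma}
\begin{proof}
Let $M$ be a uniquely restricted matching, initially empty. Suppose that some vertex $u\notin V(M)$ has at most one neighbor in $V(M)$. We show how to increase $|M|$, or to keep $|M|$ and decrease the number of edges of $G[V(M)]$. We use repeatedly that an alternating cycle avoids every vertex that has degree $1$ in the subgraph induced by the covered vertices.

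\paragraph{{\bf Case 1:}} $u$ has no neighbor in $V(M)$.\smallskip

\noindent For any neighbor $v$ of $u$, the matching $M\cup\{uv\}$ is uniquely restricted.

\paragraph{{\bf Case 2:}} $u$ has exactly one neighbor $a$ in $V(M)$.\smallskip

\noindent Let $ab\in M$. The matching $M^*=(M\setminus\{ab\})\cup\{au\}$ is uniquely restricted, because $u$ has degree $1$ in $G[V(M^*)]$. If $b$ has a neighbor in $V(M)\setminus\{a\}$, then $G[V(M^*)]$ has fewer edges than $G[V(M)]$, and we replace $M$ with $M^*$.

Otherwise, $a$ is the only neighbor in $V(M)\cup\{u\}$ of both $u$ and $b$. Since $u$ and $b$ are not twins, some vertex $v\notin V(M)\cup\{u\}$ is adjacent to exactly one of them. Exchanging the roles of $(u,M)$ and $(b,M^*)$ if necessary, we may assume that $v$ is adjacent to $u$. Let $M'=M\cup\{uv\}$. An $M'$-alternating cycle avoids $b$, which has degree $1$ in $G[V(M')]$. Hence it avoids $a$, and therefore also $u$, whose only neighbors in $V(M')$ are $a$ and $v$. Such a cycle would be $M$-alternating, so $M'$ is uniquely restricted.

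\medskip

\noindent After $O(n(G)^3)$ of these steps, every vertex outside of $V(M)$ has at least two neighbors in $V(M)$. Counting the edges that leave $V(M)$ now gives
$$2\big(n(G)-2|M|\big)\leq 2|M|(\Delta-1),$$
that is, $n(G)\leq(\Delta+1)|M|$.
\end{proof}

\begin{theorem}\label{thm:general}
There is a polynomial-time algorithm that, given a graph $G$ of maximum degree at most $\Delta$, where $\Delta\geq 1$, returns a uniquely restricted matching in $G$ with at least $\frac{2}{\Delta+1}\nu_{ur}(G)$ edges.
\end{theorem}
\begin{proof}
Reductions (1) to (3) use neither bipartiteness nor the degree bound, and they preserve every approximation ratio. If $G$ has an edge and no reduction applies, we use Lemma~\ref{lem:local} together with $\nu_{ur}(G)\leq n(G)/2$.
\end{proof}

For $\Delta\geq 4$ we have $\frac{2}{\Delta+1}>\alpha_\Delta$, because, with $k=\Delta-1\geq 3$,
$$2(k^3+k-1)-(k+2)(k^2+k-1)=k^2(k-3)+k>0.$$
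Since $\alpha_3=\frac{5}{9}$, Theorems~\ref{thm:main} and~\ref{thm:general} give the guarantee $\alpha_\Delta$ for all bipartite graphs of maximum degree at most $\Delta$ and all $\Delta\geq 3$, as conjectured in~\cite{brs}.

\section{Concluding remarks}\label{sec:conclusions}

After the reductions, both algorithms compare their output only with numbers of vertices. It would be interesting to know whether a finer upper bound on $\nu_{ur}(G)$, or a more careful choice of the order in Lemma~\ref{lem:order}, leads to a ratio below $9/5$ with an equally short proof. For subcubic graphs that are not bipartite, Theorem~\ref{thm:general} gives the ratio $2$, and we do not know whether $9/5$ can be achieved there as well.

\end{document}
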